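\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\dd}{\mathfrak d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\supp}{supp}
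\DeclareMathOperator{\spn}{span}

\title{$\varepsilon$-hypercyclicity and the frequency of visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $\eps$-hypercyclic operator need not be hypercyclic, and every $\eps\in(0,1)$ occurs as a threshold. We prove that, on reflexive spaces, the threshold disappears when the approximation takes place along sets of positive upper density: one such orbit, for one $\eps<1$, makes the operator $\U$-frequently hypercyclic. Neither positive density nor reflexivity can be dropped. For frequent hypercyclicity the threshold returns. In particular, we construct a Hilbert space operator which is frequently $\eps$-hypercyclic for every $\eps\in(0,1)$ and is not frequently hypercyclic.
\end{abstract}

\bigskip\noindent
{\bf Keywords:} $\eps$-hypercyclicity, frequent hypercyclicity, invariant measures, linear dynamics.

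\bigskip\noindent
{\bf 2020 Mathematics Subject Classification:} Primary 47A16; Secondary 47A35, 47B37.

\section{Introduction}

Let $T$ be a bounded linear operator on a separable infinite-dimensional Banach space $X$. For $x\in X$ and $E\subset X$, put
\[
\Orb(T,x):=\{T^nx:n\in\Nzero\},
\qquad
\Ncal(x,E):=\{n\in\Nzero:T^nx\in E\}.
\]
The operator is \emph{hypercyclic} if it has a dense orbit, and \emph{chaotic} if, in addition, its periodic vectors are dense. It is \emph{frequently} \cite{BayartGrivaux}, \emph{$\U$-frequently} \cite{Shkarin} or \emph{reiteratively hypercyclic} \cite{BMPP} if, for some $x$, all the sets $\Ncal(x,V)$ with $V$ nonempty and open have positive lower density, upper density or upper Banach density, respectively. Each of these three properties implies the next one, and the last implies hypercyclicity. General background can be found in \cite{BayartMatheron}.

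How much can the density of an orbit be relaxed without losing hypercyclicity? Feldman \cite{Feldman} showed that it is enough for an orbit to meet all balls of some fixed radius, and Bourdon and Feldman \cite{BourdonFeldman} showed that a somewhere dense orbit is dense. Badea, Grivaux and M\"uller \cite{BGM} allowed an error proportional to the target. Given $0<\eps<1$, they called $x$ \emph{$\eps$-hypercyclic} if its orbit meets all the closed balls
\begin{equation}\label{eq:balls}
B(y,\eps\|y\|),\qquad y\in X\setminus\{0\}.
\end{equation}
They proved that an operator having such a vector for every $\eps$ is hypercyclic, and that on $\ell_1$ a single $\eps$ does not suffice. Counterexamples were then found on Hilbert space by Bayart \cite{BayartHilbert} and on many classical spaces by Tapia-Garc\'ia \cite{Tapia}. Bayart \cite{BayartThreshold} showed that any $\eps\in(0,1)$ can be the infimum of the admissible parameters, and F\'avaro, Pellegrino, Pinto and Ribeiro \cite{FPPR} showed that it can be their minimum.

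These results leave open what must be added to an approximation with a \emph{fixed} relative error in order to recover hypercyclicity. We show that the answer depends on how often the approximation takes place. Call $x$ \emph{frequently}, \emph{$\U$-frequently} or \emph{reiteratively $\eps$-hypercyclic} if its set of visits to each ball \eqref{eq:balls} has positive lower density, upper density or upper Banach density, respectively. The same terms apply to an operator having such a vector. Our main result is the following.

\begin{theoremA}
Let $T$ be an operator on a separable infinite-dimensional Banach space $X$, and let $0<\eps<1$.
\begin{enumerate}
\item[\rm(i)] Suppose that $X$ is reflexive. If $T$ is $\U$-frequently $\eps$-hypercyclic, then $T$ is $\U$-frequently hypercyclic. If $T$ is reiteratively $\eps$-hypercyclic, then $T$ is reiteratively hypercyclic.
\item[\rm(ii)] If $T$ is $\eps$-hypercyclic and has a dense set of periodic vectors, or an invariant probability measure with full support, then $T$ is reiteratively hypercyclic.
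\item[\rm(iii)] If $T$ has an ergodic invariant probability measure whose support meets all the balls \eqref{eq:balls}, then $T$ has an ergodic invariant probability measure with full support.
\end{enumerate}
\end{theoremA}

Thus reiterative hypercyclicity, $\U$-frequent hypercyclicity, chaos and ergodicity have no threshold on reflexive spaces. Frequent hypercyclicity lies between ergodicity and $\U$-frequent hypercyclicity, and Grosse-Erdmann and Peris \cite{GEP} proved that it obeys the Bourdon--Feldman theorem. One would therefore expect it to have no threshold either. This is false.

\begin{theoremB}
For every $0\leq\eps<1$, there is a chaotic and $\U$-frequently hypercyclic operator $T$ on a separable Hilbert space with the following properties.
\begin{enumerate}
\item[\rm(i)] For $0<\delta<1$, $T$ is frequently $\delta$-hypercyclic if and only if $\delta>\eps$.
\item[\rm(ii)] Some orbit of $T$ visits every ball of radius $1$ along a set of positive lower density.
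\item[\rm(iii)] $T$ is not frequently hypercyclic.
\end{enumerate}
\end{theoremB}

Taking $\eps=0$, we see that the positive theorems of \cite{BGM} and \cite{Feldman} both fail for frequent hypercyclicity. Our last result shows that the hypotheses of Theorem~A(i) cannot be removed.

\begin{theoremC}
Let $0<\eps<1$.
\begin{enumerate}
\item[\rm(i)] Let $\varphi:\N\to[1,\infty)$ satisfy $\varphi(n)/n\to0$. There are a non-hypercyclic operator on $\ell_2$ and a vector $x$ such that, for every $y\neq0$ and all large $n$,
\[
\#\bigl(\Ncal(x,B(y,\eps\|y\|))\cap[0,n]\bigr)\geq\varphi(n).
\]
\item[\rm(ii)] There is a frequently $\eps$-hypercyclic operator on $c_0$ which is not hypercyclic.
\end{enumerate}
\end{theoremC}

Theorem~A is proved by successive approximation, as in the open mapping theorem. The error left by one point of the orbit is corrected by a small multiple of a later point, and so on. The resulting sum is useful only if its terms are small at the same times, and positive density is what guarantees this. We also use the construction of invariant measures of Grivaux and Matheron \cite{GM}, in the form given by Grivaux and L\'opez-Mart\'inez \cite{GLM}, and a Baire category argument of the kind found in \cite{BGE,GMM}.

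The operator of Theorem~B is assembled from finite periodic blocks, a method used by Menet \cite{Menet} and by Grivaux, Matheron and Menet \cite{GMM}. The latter paper already contains chaotic, $\U$-frequently hypercyclic Hilbert space operators which are not frequently hypercyclic; the new features here are (i) and (ii). Defining an operator through a triangular change of basis goes back to Read \cite{Read}. Attaching to each target an orthogonal error of prescribed relative size is the mechanism of \cite{BayartHilbert,BayartThreshold,FPPR}, and the shifts in Theorem~C are variants of the ones in those papers.

Section~\ref{sec:prelim} collects notation and two known lemmas. Section~\ref{sec:approx} contains the successive approximation argument. In Section~\ref{sec:construction} we build the operators and estimate their orbits. The three theorems are proved in Section~\ref{sec:main}.

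\section{Preliminaries}\label{sec:prelim}

We work with complex scalars. Balls $B(y,r)$ are closed, measures on $X$ are Borel, and $P_M$ is the orthogonal projection onto a closed subspace $M$ of a Hilbert space. A \emph{Banach limit} is a positive, shift-invariant linear functional $\mm$ on $\ell_\infty(\Nzero)$ with $\mm(\one)=1$. We write $\mm(A)$ for $\mm(\one_A)$.

It is convenient to treat several densities at once. Let $\Lambda_1\supset\Lambda_2\supset\cdots$ be nonempty sets of finitely supported probability measures on $\Nzero$ such that
\[
\sup_{\lambda\in\Lambda_n}\sum_{k\geq0}|\lambda(k+1)-\lambda(k)|\longrightarrow0.
\]
We call
\[
\dd(A):=\lim_{n\to\infty}\ \sup_{\lambda\in\Lambda_n}\lambda(A)
\qquad(A\subset\Nzero)
\]
an \emph{averaging density}. The uniform measures on the intervals $[0,N]$, $N\geq n$, give the upper density. The uniform measures on all intervals of length at least $n$ give the upper Banach density. If $\lambda_n\in\Lambda_n$, then every weak$^*$ cluster point $\mm$ of $(\lambda_n)$ is a Banach limit, and $\mm(A)\leq\dd(A)$ for all $A$. For any one given set $A$, the $\lambda_n$ can be chosen so that $\mm(A)=\dd(A)$. A vector $x$ is \emph{$\dd$-hypercyclic} if $\dd(\Ncal(x,V))>0$ for every nonempty open set $V$.

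The first of the two results that we quote is \cite[Lemma~2.1]{GLM}, applied to the weak topology; see also \cite{GM}.

\begin{lemma}\label{lem:measure}
Let $T$ be an operator on a separable reflexive space $X$, let $x\in X$ and let $\mm$ be a Banach limit. There is a finite $T$-invariant measure $\mu$ on $X$ such that $\mu(K)\geq\mm(\Ncal(x,K))$ for every weakly compact set $K$.
\end{lemma}

The second is due to Bayart and Grivaux \cite{BayartGrivaux}; see \cite[Lemma~6.19]{BayartMatheron}.

\begin{lemma}\label{lem:sets}
Given positive numbers $(L_i)_{i\geq1}$, there are pairwise disjoint sets $A_i\subset\N$ of positive lower density such that $\min A_i\geq L_i$, and $|n-n'|\geq L_i+L_{i'}$ whenever $n\in A_i$ and $n'\in A_{i'}$ are distinct.
\end{lemma}

\section{Successive approximation along an orbit}\label{sec:approx}

Fix $0<\eps<1$. We say that a set is \emph{$\eps$-dense at infinity} if there are vectors $y_k\in X$ and radii $r_k\to\infty$ such that the set meets
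\begin{equation}\label{eq:large-balls}
B(y_k+r_kv,\eps r_k)\qquad\text{for all }k\in\N\text{ and all }\|v\|=1.
\end{equation}
The orbit of an $\eps$-hypercyclic vector has this property with $y_k=0$. Throughout this section, $X$ is any separable Banach space and $\Orb(T,x)$ is $\eps$-dense at infinity.

\begin{lemma}\label{lem:iteration}
Let $\rho:\C[\zeta]\to[0,\infty)$ be subadditive, with $\rho(0)=0$ and $\rho(\zeta q)=\rho(q)$ for all $q$. Suppose that $\rho(c)\to0$ as the constant $c$ tends to $0$. Then, for all $u\in X$ and $\eta>0$, there is a polynomial $q$ such that
\[
\|q(T)x-u\|<\eta\qquad\text{and}\qquad\rho(q)<\eta.
\]
\end{lemma}

\begin{proof}
We first show that, for all $u\in X$ and $\eta'>0$, some polynomial $q$ satisfies
\begin{equation}\label{eq:one-step}
\|q(T)x-u\|\leq\eps\|u\|\qquad\text{and}\qquad\rho(q)<\eta'.
\end{equation}
We may assume that $u\neq0$. Put $v:=u/\|u\|$ and $c:=\|u\|/(2r_k)$, where $k$ is so large that $\rho(c)+\rho(-c)<\eta'$. Choose $a,b\in\Nzero$ with
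\[
T^ax\in B(y_k+r_kv,\eps r_k),\qquad T^bx\in B(y_k-r_kv,\eps r_k).
\]
Then $q:=c\zeta^a-c\zeta^b$ satisfies \eqref{eq:one-step}.

Now define $q_1,q_2,\ldots$ recursively, obtaining $q_j$ from \eqref{eq:one-step} with the vector $u-\sum_{i<j}q_i(T)x$ and with $\eta'=2^{-j}\eta$. The polynomial $q:=q_1+\cdots+q_n$ satisfies $\rho(q)<\eta$ and $\|q(T)x-u\|\leq\eps^n\|u\|$. It remains to take $n$ large.
\end{proof}

The next lemma shows that the corrections can be made without any loss of density.

\begin{lemma}\label{lem:small-orbits}
Let $\mm$ be a Banach limit and put $\alpha:=\sup_{R>0}\mm(\Ncal(x,B(0,R)))$. For all $0<\delta\leq1$ and $\alpha'<\alpha$, the vectors $w$ with $\mm(\Ncal(w,B(0,\delta)))>\alpha'$ are dense in $X$.
\end{lemma}

\begin{proof}
Write $\Omega_R:=\Ncal(x,B(0,R))$. For a polynomial $q$, define
\[
\phi_q(n):=\min\{1,\|T^nq(T)x\|\},
\qquad
\rho(q):=\lim_{R\to\infty}\mm(\one_{\Omega_R}\phi_q).
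\]
The limit exists by monotonicity, $\rho$ is subadditive and $\rho(0)=0$. For a constant $c$ and every $R$, we have $\rho(c)\leq|c|R+\alpha-\mm(\Omega_R)$. Hence $\rho(c)\to0$ as $c\to0$.

Let $M:=\max\{1,\|T\|\}$ and $\Omega_R':=\{n:n+1\in\Omega_R\}$. Both $\Omega_R$ and $\Omega_R'$ contain $\Omega_{R/M}$, and $\mm(\Omega'_R)=\mm(\Omega_R)\leq\alpha$. Therefore
\[
\mm(\Omega_R\triangle\Omega_R')\leq2\bigl(\alpha-\mm(\Omega_{R/M})\bigr)\longrightarrow0
\qquad(R\to\infty).
\]
Since $\phi_{\zeta q}(n)=\phi_q(n+1)$, we have $\mm(\one_{\Omega_R'}\phi_{\zeta q})=\mm(\one_{\Omega_R}\phi_q)$. It follows that $\rho(\zeta q)=\rho(q)$, so Lemma~\ref{lem:iteration} applies to $\rho$.

Finally, $\phi_q\geq\delta$ outside $\Ncal(q(T)x,B(0,\delta))$. Consequently,
\[
\mm\bigl(\Ncal(q(T)x,B(0,\delta))\bigr)\geq\alpha-\rho(q)/\delta,
\]
and Lemma~\ref{lem:iteration} gives the conclusion.
\end{proof}

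\begin{proposition}\label{prop:criterion}
Let $\dd$ be an averaging density. Suppose that $\dd(\Ncal(x,B))>0$ for some ball $B$ centred at $0$, and that the supports of the $T$-invariant probability measures span a dense subspace of $X$. Then the $\dd$-hypercyclic vectors for $T$ form a residual set.
\end{proposition}

\begin{proof}
Dilations and convolutions of invariant measures are invariant, and $\supp(\mu*\mu')\supset\supp\mu+\supp\mu'$. Hence the union of the supports of the invariant probability measures is a linear subspace. By hypothesis, it is dense.

Put $\alpha_0:=\dd(\Ncal(x,B))$ and choose $\lambda_n\in\Lambda_n$ with $\lambda_n(\Ncal(x,B))\to\alpha_0$. Fix a nonempty open set $V$. Choose a nonempty open set $V'$ and $0<r\leq1$ with $V'+B(0,r)\subset V$, and an invariant probability measure $\mu$ with $\mu(V')>0$. By Birkhoff's ergodic theorem, the averages
\[
f_L:=\frac1L\sum_{i=0}^{L-1}\one_{V'}\circ T^i
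\]
converge almost everywhere to an invariant function $f$ with positive integral. Take $\gamma>0$ with $\mu(f>\gamma)>0$, and replace $\mu$ by its normalized restriction to the invariant set $\{f>\gamma\}$. We can then fix $L$ such that the set $E:=\{f_L\leq\gamma\}$ satisfies $\mu(E)<\alpha_0/4$.

By invariance, $\int\lambda_n(\Ncal(v,E))\,d\mu(v)=\mu(E)$ for every $n$. Fatou's lemma gives a vector $v$ with $\liminf_n\lambda_n(\Ncal(v,E))<\alpha_0/4$. Taking a cluster point of a suitable subsequence of $(\lambda_n)$, we obtain a Banach limit $\mm\leq\dd$ such that
\[
\mm(\Ncal(x,B))=\alpha_0
\qquad\text{and}\qquad
\mm(\Ncal(v,E))<\alpha_0/4.
\]

Let $\delta:=r\max\{1,\|T\|\}^{-L}$. By Lemma~\ref{lem:small-orbits}, there is a dense set of vectors $w$ with $\mm(\Ncal(w,B(0,\delta)))>\alpha_0/2$. For such a $w$, put
\[
z:=v+w,\qquad D:=\Ncal(w,B(0,\delta))\setminus\Ncal(v,E),
\]
so that $\mm(D)>\alpha_0/4$. If $n\in D$, then $\|T^{n+i}w\|\leq r$ for all $i<L$, and $T^{n+i}v\in V'$ for at least $\gamma L$ of these $i$. For those $i$, we have $T^{n+i}z\in V$. By the shift invariance of $\mm$,
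\[
\dd(\Ncal(z,V))\geq\mm(\Ncal(z,V))
=\mm\Bigl(n\mapsto\frac1L\sum_{i=0}^{L-1}\one_V(T^{n+i}z)\Bigr)
\geq\frac{\gamma\alpha_0}{4}.
\]
This holds for a dense set of vectors $z$. Thus, for each $n$, the open set
\[
\{z\in X:\lambda(\Ncal(z,V))>\gamma\alpha_0/8\text{ for some }\lambda\in\Lambda_n\}
\]
is dense. Every $z$ in the intersection of these sets satisfies $\dd(\Ncal(z,V))>0$. Letting $V$ run through a countable base of $X$ finishes the proof.
\end{proof}

\section{Construction of the operators}\label{sec:construction}

The first three subsections deal with the operator of Theorem~B. It will have distinguished vectors $x_0,x_1,\ldots$, each of which approximates all targets frequently. The error made by $x_0$ is bounded, and for $m\geq1$ the relative error made by $x_m$ is close to a number $\eps_m$, where $\eps_m\downarrow\eps$. The orbits of two different $x_m$ are never bounded at the same late times, and this prevents us from combining them into a frequently hypercyclic vector. The last subsection is independent and deals with Theorem~C.

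\subsection{Choice of parameters}

Fix $0\leq\eps<1$. Put $t_0:=0$ and choose $t_1>t_2>\cdots>0$ such that
\[
\eps_m:=\frac{t_m}{\sqrt{1+t_m^2}}\longrightarrow\eps.
\]
In particular, $\eps_m>\eps$ for all $m\geq1$. Choose pairwise disjoint nondegenerate compact intervals $I_m\subset(1,2)$, $m\geq0$, and set $\Sigma_m:=\bigcup_{r\in\mathbb Z}2^rI_m$. If $m\neq m'$, the function $\dist(\cdot,\Sigma_m)+\dist(\cdot,\Sigma_{m'})$ is continuous and positive on $[1,2]$, and it doubles when its argument does. Hence there is $c_{m,m'}>0$ such that
\begin{equation}\label{eq:separation}
\max\{\dist(k,\Sigma_m),\dist(k,\Sigma_{m'})\}\geq c_{m,m'}k
\qquad(k\geq1).
\end{equation}

For each $m$, choose Lipschitz functions $\theta_{m,i}:[1,2]\to[0,1]$, $i\geq1$, with pairwise disjoint supports contained in $I_m$, each equal to $1$ on some nondegenerate interval. Let $L_{m,i}$ be their Lipschitz constants, and extend them to $(0,\infty)$ by the rule $\theta_{m,i}(2s)=\theta_{m,i}(s)$. They vanish at the powers of $2$, and
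\begin{equation}\label{eq:theta}
|\theta_{m,i}(k+1)-\theta_{m,i}(k)|\leq2L_{m,i}/k
\qquad(k\in\N).
\end{equation}

\subsection{Finite periodic blocks}

We construct finite-dimensional Hilbert spaces $H_0\subset H_1\subset\cdots$ and a linear map $T$ on their union such that $TH_N=H_N$ and $T^{d_N}=I$ on $H_N$. We start with $H_0:=\spn\{g\}$, where $\|g\|=1$ and $Tg=g$, and with
\[
a_1=b_0=d_0=W_0:=1,\qquad y_1:=0.
\]
Step $N\geq1$ of the construction has five parts. In it, $m$ ranges over $\{0,\ldots,N\}$, and $p^{N-1}_{m,k}$ is understood to be $0$ if $N=1$ or $m=N$.

\medskip\noindent
(a) Let $C_N$ be a new Hilbert space with a unitary map $J_N:H_{N-1}\to C_N$. Define $T$ on $C_N$ by $TJ_N=J_NT$, and form the orthogonal sum $H_N':=H_{N-1}\oplus C_N$.

\medskip\noindent
(b) Choose a target $y_{N+1}\in H_{N-1}$. Put $b_N:=Nd_{N-1}$ and
\[
\kappa_{N+1}:=3\sum_{l=0}^{N+1}\sum_{i=1}^{N+1}(1+t_l)L_{l,i}\max_{n\geq0}\|T^ny_i\|.
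\]
Choose a power of two $a_{N+1}$ such that
\begin{equation}\label{eq:aN}
a_{N+1}\geq2\max\{a_N,b_N\},
\qquad
b_N\kappa_{N+1}\leq4^{-N-1}\sqrt{a_{N+1}}.
\end{equation}

\noindent
(c) For $k\in\Nzero$, define the following vectors of $H_N'$:
\begin{align*}
z^N_m(k)&:=
\begin{cases}
\displaystyle\sum_{i=1}^N\theta_{m,i}(k)\,T^k(y_i+t_mJ_Ny_i),&a_N\leq k<a_{N+1},\\
0,&\text{otherwise},
\end{cases}\\
s^N_{m,k}&:=
\begin{cases}
p^{N-1}_{m,k},&k<a_N,\\
z^N_m(k),&k\geq a_N.
\end{cases}
\end{align*}
Put $\sigma_N:=(\sum_{m,k}\|s^N_{m,k}\|^2)^{1/2}$ and choose $W_N$ with
\begin{equation}\label{eq:WN}
W_N\geq2W_{N-1},\qquad W_N\geq2^{N+1}\sigma_N.
\end{equation}

\noindent
(d) Define the weights
\[
w^N_{m,k}:=
\begin{cases}
2^{-N}\Bigl(1+\min\bigl\{(k-a_N)_+,\ \dist(k,\Sigma_m)+2^N\one_{\{m=0\}}\bigr\}\Bigr),&k<a_{N+1},\\[1mm]
\min\{2^{k-a_{N+1}}4^{-N},W_N\},&k\geq a_{N+1}.
\end{cases}
\]
Choose a power of two $d_N$ so large that
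\begin{equation}\label{eq:dN}
2^{-N}d_N\geq a_{N+1}
\qquad\text{and}\qquad
w^N_{m,k}=W_N\quad(k\geq2^{-N}d_N).
\end{equation}

\noindent
(e) Let $G_N$ be a new Hilbert space with orthonormal basis $(g^N_{m,k})$, where $0\leq m\leq N$ and $0\leq k<d_N$. Put $H_N:=H_N'\oplus G_N$, and extend $T$ to $H_N$ by
\[
p^N_{m,k}:=w^N_{m,k}g^N_{m,k}+s^N_{m,k},
\qquad
Tp^N_{m,k}:=p^N_{m,k+1}.
\]
From now on, the second lower index of $g^N,w^N,s^N,p^N$ is read modulo $d_N$. Since $d_{N-1}$ divides $d_N$, we have $T^{d_N}=I$ on $H_N$. This ends step $N$.

\medskip
Let $\Hcal$ be the completion of $\bigcup_NH_N$, and write $P_N:=P_{H_N}$. Each $H_N$ is separable and is available at all later steps, so a diagonal enumeration allows us to make the choices in (b) in such a way that $(y_i)$ is dense in $\Hcal$. Observe that $y_1,\ldots,y_N\in H_{N-2}$ for $N\geq2$. Hence
\begin{equation}\label{eq:z-location}
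z^N_m(k)\in H_{N-2}\oplus C_N\qquad(N\geq2).
\end{equation}

\begin{lemma}\label{lem:powers}
Let $N\geq1$ and $1\leq k\leq b_{N-1}$. For $0\leq m\leq N$ and $0\leq j<d_N$,
\[
T^kg^N_{m,j}
=\frac{w^N_{m,j+k}}{w^N_{m,j}}\,g^N_{m,j+k}
-\one_{\{j<a_N\leq j+k\}}\,2^Np^{N-1}_{m,j+k}+e_{m,j},
\]
where $e_{m,j}\in H_N'$ and $(\sum_{m,j}\|e_{m,j}\|^2)^{1/2}\leq2^{1-N}$. If the middle term is nonzero, then $j+k<d_{N-1}$ and $p^{N-1}_{m,j+k}=w^{N-1}_{m,j+k}g^{N-1}_{m,j+k}$.
\end{lemma}

\begin{proof}
We omit the superscript $N$. We first show that
\begin{equation}\label{eq:slow}
\Bigl(\sum_{m=0}^N\sum_{j\geq0}\|z_m(j+k)-T^kz_m(j)\|^2\Bigr)^{1/2}\leq4^{-N}.
\end{equation}
For $N=1$, all terms vanish. Let $N\geq2$ and $\vartheta_{m,i}:=\theta_{m,i}\one_{[a_N,a_{N+1})}$. Since $\theta_{m,i}$ vanishes at $a_N$ and at $a_{N+1}$, \eqref{eq:theta} shows that the sequence $(\vartheta_{m,i}(j+1)-\vartheta_{m,i}(j))_j$ has $\ell_2$-norm at most $3L_{m,i}/\sqrt{a_N}$. Moreover,
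\[
z_m(j+k)-T^kz_m(j)=\sum_{i=1}^N\bigl(\vartheta_{m,i}(j+k)-\vartheta_{m,i}(j)\bigr)T^{j+k}(y_i+t_mJ_Ny_i).
\]
By Minkowski's inequality, the left side of \eqref{eq:slow} is at most $k\kappa_N/\sqrt{a_N}$. Now \eqref{eq:slow} follows from \eqref{eq:aN}.

By (e),
\[
T^kg_{m,j}=\frac{w_{m,j+k}}{w_{m,j}}g_{m,j+k}+\frac{s_{m,j+k}-T^ks_{m,j}}{w_{m,j}}.
\]
If $j+k<d_N$, then
\[
s_{m,j+k}-T^ks_{m,j}=z_m(j+k)-T^kz_m(j)-\one_{\{j<a_N\leq j+k\}}\,p^{N-1}_{m,j+k}.
\]
Here $w_{m,j}=2^{-N}$ if $j<a_N$, and we put $e_{m,j}:=(z_m(j+k)-T^kz_m(j))/w_{m,j}$. This vector vanishes unless $j<a_{N+1}$, in which case $w_{m,j}\geq2^{-N}$. If $j+k\geq d_N$, then $j\geq d_N/2$. Thus $s_{m,j}=0$ and $w_{m,j}=W_N$, and we put $e_{m,j}:=s_{m,j+k}/W_N$. By \eqref{eq:slow} and \eqref{eq:WN},
\[
\Bigl(\sum_{m,j}\|e_{m,j}\|^2\Bigr)^{1/2}\leq2^N4^{-N}+\sigma_N/W_N\leq2^{1-N}.
\]
Finally, if $N\geq2$ and $j<a_N\leq j+k$, then $j+k<a_N+b_{N-1}\leq d_{N-1}$, and $s^{N-1}_{m,j+k}=0$ for $m\leq N-1$. This gives the last assertion.
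\end{proof}

\begin{lemma}\label{lem:bounded}
The map $T$ extends to a bounded operator on $\Hcal$.
\end{lemma}

\begin{proof}
With respect to $H_N=H_N'\oplus G_N$, the restriction of $T$ is upper triangular. Its first diagonal entry has norm $\|T|_{H_{N-1}}\|$. The second is an orthogonal sum of weighted cyclic shifts, and it has norm at most $2$ because $w^N_{m,k+1}\leq2w^N_{m,k}$ for all $k$. Since $w^{N-1}_{m,a_N}=4^{1-N}$, Lemma~\ref{lem:powers} with $k=1$ bounds the norm of the off-diagonal entry by $2^N4^{1-N}+2^{1-N}=6\cdot2^{-N}$. Hence
\[
\|T|_{H_N}\|\leq\max\{2,\|T|_{H_{N-1}}\|\}+6\cdot2^{-N},
\]
and so $\|T|_{H_N}\|\leq8$ for all $N$.
\end{proof}

\subsection{Auxiliary estimates}

We begin by showing that the later blocks have little effect up to time $b_N$. Let $Q_N$ be the orthogonal projection onto
\[
H_N'\oplus\spn\{g^N_{m,j}:0\leq m\leq N,\ 0\leq j<a_{N+1}\}.
\]

\begin{lemma}\label{lem:local}
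For $u\in\Hcal$, $N\geq1$ and $1\leq k\leq b_N$,
\[
\|Q_NT^k(u-P_Nu)\|\leq2^{1-N}\|u\|.
\]
\end{lemma}

\begin{proof}
Let $M>N$. The space $C_M$ is $T$-invariant and is annihilated by $Q_N$. Since $k\leq b_{M-1}$, Lemma~\ref{lem:powers} applies to $T^kg^M_{m,j}$, and $Q_N$ annihilates the first two terms of that formula. Hence $Q_NT^k$ has norm at most $2^{1-M}$ on $G_M$. Summing over $M>N$ gives the estimate.
\end{proof}

For $v\in\Hcal$, define
\[
\xi^N_{m,j}(v):=\frac{\langle v,g^N_{m,j}\rangle}{w^N_{m,j}}
\qquad(0\leq m\leq N,\ 0\leq j<d_N).
\]
We extend this array by zero to an element $\xi^N(v)$ of $\ell_2(\Nzero\times\Nzero)$. By (e),
\begin{equation}\label{eq:decomposition}
P_Nv-\sum_{m,j}\xi^N_{m,j}(v)\,p^N_{m,j}\in H_N'.
\end{equation}
The sets of times in the next two lemmas are periodic, so they have a density.

\begin{lemma}\label{lem:average}
Let $v\in H_N$ and $A>0$. If the set $K:=\{k:\|P_{G_N}T^kv\|\leq A\}$ has density at least $2^{1-N}$, then $\|\xi^N(v)\|_2\leq2A/W_N$.
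\end{lemma}

\begin{proof}
By \eqref{eq:decomposition},
\[
\|P_{G_N}T^kv\|^2=\sum_{m,j}|\xi^N_{m,j}(v)|^2(w^N_{m,j+k})^2.
\]
For fixed $m$ and $j$, \eqref{eq:dN} shows that $w^N_{m,j+k}\neq W_N$ for at most $2^{-N}d_N$ values of $k\in[0,d_N)$. These make up at most half of $K\cap[0,d_N)$. Averaging over $k\in K\cap[0,d_N)$, we get $A^2\geq W_N^2\|\xi^N(v)\|_2^2/2$.
\end{proof}

\begin{lemma}\label{lem:periodic}
For every $\beta>0$, there is a constant $\Gamma(\beta)$ with the following property. If $v\in\bigcup_NH_N$, $A>0$ and $\{k:\|T^kv\|\leq A\}$ has density at least $\beta$, then
\[
|\langle T^kv,g\rangle|\leq\Gamma(\beta)A\qquad\text{for all }k\geq0.
\]
\end{lemma}

\begin{proof}
Fix $N_0\geq1$ with $2^{-N_0}\leq\beta$, and suppose that $v\in H_N$ with $N>N_0$. By \eqref{eq:decomposition}, we can write
\[
v=v'+c+\sum_{m,j}\xi^N_{m,j}(v)\,p^N_{m,j},
\qquad v'\in H_{N-1},\quad c\in C_N.
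\]
Lemma~\ref{lem:average} and \eqref{eq:WN} give, for all $k\geq0$,
\[
\|P_{N-1}T^kv-T^kv'\|
\leq\Bigl\|\sum_{m,j}\xi^N_{m,j}(v)\,s^N_{m,j+k}\Bigr\|
\leq\frac{2A\sigma_N}{W_N}\leq2^{-N}A.
\]
Thus $v'$ satisfies the hypothesis with $(1+2^{-N})A$ in place of $A$, and $|\langle T^k(v-v'),g\rangle|\leq2^{-N}A$ for all $k$.

We repeat this reduction. Since $\prod_{N\geq1}(1+2^{-N})<3$, we arrive at $v''\in H_{N_0}$ such that $\|T^kv''\|\leq3A$ for some $k$, and $|\langle T^k(v-v''),g\rangle|\leq3A$ for all $k$. As $T$ is periodic on $H_{N_0}$, we may take $\Gamma(\beta):=3+3\max_k\|T^k|_{H_{N_0}}\|$.
\end{proof}

For $N\geq2$, let
\[
\Delta_N:=\{k\in\N:d_{N-1}\leq k<Nd_{N-1}\}.
\]
A set which is disjoint from $\Delta_N$ for all large $N$ has lower density zero. The next lemma is the main estimate of the construction.

\begin{lemma}\label{lem:dichotomy}
Let $u\in\Hcal$ be such that $\Ncal(u,B(0,2))$ has positive lower density. Then at least one of the following statements holds.
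\begin{enumerate}
\item[\rm(i)] There is $c>0$ such that $\|T^ku\|\geq c$ for all large $N$ and all $k\in\Delta_N$.
\item[\rm(ii)] There are $m_0\geq1$ and $C>0$ such that $\|T^ku-rg\|\geq\eps_{m_0}(r-C)$ for all large $N$, all $k\in\Delta_N$ and all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_N^*:=\{k\in\Delta_N:\|T^ku\|\leq2\}$. By hypothesis, there is $\beta>0$ such that $\#\Delta_N^*\geq\beta\,\#\Delta_N$ for all large $N$. We only consider such $N$. Since $\Delta_N$ is a union of intervals of length $d_{N-1}$, every $d_{N-1}$-periodic set containing $\Delta_N^*$ has density at least $\beta$.

Write $\xi^N:=\xi^N(u)$ and, using \eqref{eq:decomposition},
\[
P_Nu=h_N+\sum_{m,j}\xi^N_{m,j}p^N_{m,j},\qquad h_N\in H_N'.
\]
Let $k\in\Delta_N$. Then
\[
T^kP_Nu=T^kh_N+\sum_{m,j}\xi^N_{m,j}\bigl(w^N_{m,j+k}g^N_{m,j+k}+s^N_{m,j+k}\bigr).
\]
Since $k\geq a_N$, we have $s^N_{m,j+k}=z^N_m(j+k)$ if $j+k<d_N$. If $j+k\geq d_N$, then $z^N_m(j+k)=0$ and $w^N_{m,j}=W_N$. Hence the sum of the vectors $\xi^N_{m,j}s^N_{m,j+k}$ with $j+k\geq d_N$ has norm at most $\sigma_N\|u\|/W_N\leq2^{-N}\|u\|$. Together with Lemma~\ref{lem:local}, this gives, for $k\in\Delta_N$,
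\begin{gather}
\Bigl\|P_{H_N'}T^ku-T^kh_N-\sum_{m,j}\xi^N_{m,j}z^N_m(j+k)\Bigr\|\leq2^{2-N}\|u\|,\label{eq:old}\\
\|T^ku\|\geq|\xi^N_{m,j}|\,w^N_{m,j+k}-2^{1-N}\|u\|
\qquad(m\leq N,\ j+k<a_{N+1}).\label{eq:new}
\end{gather}

\medskip\noindent
\emph{Step 1: the arrays $\xi^N$ converge.}
Let $\pi_N$ be multiplication by the indicator of $\{(m,j):m\leq N,\ j<a_{N+1}\}$. By \eqref{eq:z-location}, the vectors $z^N_m(k)$ are orthogonal to $G_{N-1}$. Thus \eqref{eq:old} gives, for large $N$,
\[
\|P_{G_{N-1}}T^kP_{N-1}h_N\|=\|P_{G_{N-1}}T^kh_N\|\leq3
\qquad(k\in\Delta_N^*).
\]
On the other hand, $P_{G_{N-1}}p^N_{m,j}$ equals $w^{N-1}_{m,j}g^{N-1}_{m,j}$ if $m\leq N-1$ and $j<a_N$, and equals $0$ otherwise. Therefore $\xi^{N-1}(P_{N-1}h_N)=\xi^{N-1}-\pi_{N-1}\xi^N$. By Lemma~\ref{lem:average},
\[
\|\xi^{N-1}-\pi_{N-1}\xi^N\|_2\leq6/W_{N-1}
\]
for large $N$. Since $\pi_N\pi_M=\pi_N$ for $M\geq N$, and $W_{M+1}\geq2W_M$, the limits $\xi_{m,j}:=\lim_N\xi^N_{m,j}$ exist, and for large $N$
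\begin{equation}\label{eq:coherence}
\|\xi^N-\pi_N\xi\|_2\leq\sum_{M\geq N}\frac6{W_M}\leq\frac{12}{W_N}.
\end{equation}
We call $m$ \emph{active} if $\xi_{m,j}\neq0$ for some $j$.

\medskip\noindent
\emph{Step 2: at most one index is active.}
Suppose that $\xi_{m,j}\neq0$. For large $N$ and $k\in\Delta_N$, we have $j+k<a_{N+1}$ and $k\geq2a_N$. By \eqref{eq:new} and the definition of the weights,
\begin{equation}\label{eq:active}
\|T^ku\|\geq\frac{|\xi_{m,j}|}{2}\,2^{-N}\min\Bigl\{\frac k2,\ \dist(j+k,\Sigma_m)+2^N\one_{\{m=0\}}\Bigr\}-2^{1-N}\|u\|.
\end{equation}
Moreover, $\dist(j+k,\Sigma_m)\geq\dist(k,\Sigma_m)-j$, and $2^{-N}k\geq2^{-N}d_{N-1}\geq a_N/2\to\infty$. If two indices were active, \eqref{eq:separation} and \eqref{eq:active} would therefore give $\min_{k\in\Delta_N}\|T^ku\|\to\infty$. This is impossible because $\Delta_N^*\neq\emptyset$.

\medskip\noindent
\emph{Step 3: conclusion.}
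If $0$ is active, say $\xi_{0,j}\neq0$, then \eqref{eq:active} gives (i) with $c=|\xi_{0,j}|/4$. Otherwise, there is $m_0\geq1$ such that no index other than $m_0$ is active. Define
\[
\Pi_N:=P_{N-1}-t_{m_0}^{-1}J_N^{-1}P_{C_N}:\Hcal\to H_{N-1}.
\]
This operator has norm $(1+t_{m_0}^{-2})^{1/2}=1/\eps_{m_0}$ and satisfies $\Pi_N=\Pi_NP_{H'_N}$. It fixes $g$, commutes with $T$ on $H_N'$, and annihilates all the vectors $z^N_{m_0}(k)$. By \eqref{eq:coherence}, the terms with $m\neq m_0$ in the sum in \eqref{eq:old} add up to a vector of norm at most $12\sigma_N/W_N\leq6\cdot2^{-N}$. Thus $v_N:=\Pi_Nh_N\in H_{N-1}$ satisfies
\[
\max_{k\in\Delta_N}\|\Pi_NT^ku-T^kv_N\|\longrightarrow0.
\]
In particular, for large $N$, we have $\|T^kv_N\|\leq3/\eps_{m_0}$ for all $k\in\Delta_N^*$. By Lemma~\ref{lem:periodic}, for large $N$ and \emph{all} $k\in\Delta_N$,
\[
|\langle\Pi_NT^ku,g\rangle|\leq C:=1+3\Gamma(\beta)/\eps_{m_0}.
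\]
Hence $r-C\leq\|\Pi_N(T^ku-rg)\|\leq\|T^ku-rg\|/\eps_{m_0}$ for every $r>0$, which is (ii).
\end{proof}

\subsection{A weighted backward shift}\label{subsec:shift}

We now fix $0<\eps<1$ and put $\tau:=\eps/2$. Let $Z$ be $\ell_2(\Nzero)$ or $c_0(\Nzero)$, with canonical basis $(e_j)$, and let $\nu_1<\nu_2<\cdots$ be positive integers. For $n\in\Nzero$, define an isomorphism $D_n$ of $Z$ by
\[
(D_nh)_j:=
\begin{cases}
\min\{1,2^{\nu_{j+1}-n}\}\,(h_j-\tau h_0),&j\geq1\text{ and }\nu_j\leq n,\\
2^{-n}h_j,&\text{otherwise}.
\end{cases}
\]
Note that $D_0=I$. Let $\Xcal$ be the space of all sequences $x=(x_n)_{n\geq0}$ in $Z$ such that $(\|D_nx_n\|)_n\in Z$, normed by $\|x\|:=\|(\|D_nx_n\|)_n\|_Z$. The map $x\mapsto(D_nx_n)_n$ shows that $\Xcal$ is isometric to $Z$. Define
\[
S(x_0,x_1,\ldots):=(x_1,x_2,\ldots).
\]

\begin{lemma}\label{lem:shift}
The operator $S$ is bounded on $\Xcal$ and is not hypercyclic.
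\end{lemma}

\begin{proof}
For $n\geq1$, we have $|(D_{n-1}h)_j|\leq2|(D_nh)_j|$ unless $\nu_j=n$, in which case
\[
(D_{n-1}h)_j=2^{1-n}(D_nh)_j+2\tau(D_nh)_0.
\]
Hence $\|D_{n-1}h\|\leq3\|D_nh\|$, and $\|S\|\leq3$.

If $x$ were hypercyclic, then $x_n=(S^nx)_0$ would converge to $e_0$ along a subsequence. Define $j(n)$ by $\nu_{j(n)}\leq n<\nu_{j(n)+1}$. Along that subsequence, $|x_{n,j(n)}-\tau x_{n,0}|\to\tau$. But this quantity is at most $\|D_nx_n\|$, which tends to $0$.
\end{proof}

Choose a dense sequence $(y^i)_{i\geq1}$ in $\Xcal$ such that $y^i_{l,j}=0$ unless $l<i$ and $j<i$, and put $L_i:=\max\{2\nu_i,\max_l\|y^i_l\|\}$. Suppose that $(A_i)_{i\geq1}$ are pairwise disjoint subsets of $\N$, with union $A$, such that
\begin{equation}\label{eq:gaps}
|n-n'|\geq L_i\qquad(n\in A_i,\ n'\in A\cup\{0\},\ n'\neq n).
\end{equation}
For $n\in A$, let $\gamma(n)$ be the distance from $n$ to the preceding element of $A\cup\{0\}$, and put
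\[
F(n):=\{j\geq1:\nu_j\leq2n,\ 2\nu_{j+1}>\gamma(n)\},
\qquad
f_n:=\sum_{j\in F(n)}e_j.
\]

\begin{lemma}\label{lem:coding}
Suppose that $\|f_n\|\leq\sqrt2$ for all $n\in A$. Then there is $x\in\Xcal$ such that, for every $y\neq0$, some $i$ satisfies $\|S^nx-y\|\leq\eps\|y\|$ for all $n\in A_i$.
\end{lemma}

\begin{proof}
Define
\[
x_{n+l}:=y^i_l+\tau y^i_{l,0}f_n\qquad(n\in A_i,\ 0\leq l<i),
\]
and let all other coordinates of $x$ be zero. These ranges do not overlap, by \eqref{eq:gaps}. Fix $n\in A_i$ and $l<i$, and put $h:=x_{n+l}$. Since $\gamma(n)\geq2\nu_i$, every $j\in F(n)$ satisfies $j\geq i$. Thus $h_j=\tau h_0$ for $j\in F(n)$. Also, $\|h\|\leq2L_i\leq2\gamma(n)$.

Let $\gamma(n)\leq k\leq2n$. There are at most $k$ indices $j\geq1$ with $\nu_j\leq k$. For each of them, either $j\in F(n)$ and $(D_kh)_j=0$, or $\nu_{j+1}\leq k/2$ and $|(D_kh)_j|\leq2^{1-k/2}\|h\|$. Therefore
\begin{equation}\label{eq:tail}
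\|D_kh\|\leq(2k+1)2^{-k/2}\|h\|\leq c_k:=2k(2k+1)2^{-k/2}.
\end{equation}
If $n'\in A\cup\{0\}$ and $n'<n$, then $h$ is the coordinate of $S^{n'}x$ with index $k=n+l-n'$, and $\gamma(n)\leq k\leq2n$. Taking $n'=0$, we see from \eqref{eq:tail} that $x\in\Xcal$. We also see that, for $n'\in A_{i'}$, the coordinates of $S^{n'}x$ with index at least $i'$ have total norm at most $\eta_{i'}:=\sum_{k\geq L_{i'}}c_k$, and $\eta_{i'}\to0$ as $i'\to\infty$.

For $n\in A_i$ and $l<i$, we have $D_lf_n=2^{-l}f_n$. Hence
\[
\|D_l(x_{n+l}-y^i_l)\|\leq\sqrt2\,\tau\,2^{-l}|y^i_{l,0}|\leq\sqrt2\,\tau\|D_ly^i_l\|.
\]
It follows that $\|S^nx-y^i\|\leq\sqrt2\,\tau\|y^i\|+\eta_i$ for all $n\in A_i$. Since $\sqrt2\,\tau<\eps$, it suffices to choose a large $i$ for which $y^i$ is close enough to $y$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem~A]
(i) We prove a more general statement. Let $X$ be reflexive, let $\dd$ be any averaging density, and suppose that the orbit of $x$ visits each ball of a family \eqref{eq:large-balls} along a set of positive $\dd$-density. We claim that $T$ has a residual set of $\dd$-hypercyclic vectors. Part (i) is the case in which $y_k=0$ and $\dd$ is the upper density or the upper Banach density.

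Let $K$ be one of the balls \eqref{eq:large-balls}. It is weakly compact, and $\mm(\Ncal(x,K))>0$ for some Banach limit $\mm$. By Lemma~\ref{lem:measure}, $K$ meets the support of an invariant probability measure. Suppose that a functional $f$ of norm one vanishes on all these supports. Then $|f(y_1)\pm r_1f(v)|\leq\eps r_1$ for every unit vector $v$. This gives $\|f\|\leq\eps<1$, a contradiction. Hence the supports span a dense subspace of $X$, and Proposition~\ref{prop:criterion} proves the claim.

(ii) Let $x$ be $\eps$-hypercyclic. Applying the definition to small vectors $y$, we get $\inf_n\|T^nx\|=0$. Hence $\Ncal(x,B(0,1))$ contains arbitrarily long intervals and has upper Banach density $1$. Every periodic orbit is the support of an invariant probability measure. Under either hypothesis, Proposition~\ref{prop:criterion} therefore applies with the upper Banach density.

(iii) Let $\mu$ be the given measure. By ergodicity, there is $x\in\supp\mu$ whose orbit is dense in $\supp\mu$. This orbit is $\eps'$-dense at infinity for $\eps<\eps'<1$. The function
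\[
\rho(q):=\int_X\min\{1,\|q(T)z\|\}\,d\mu(z)
\]
satisfies the hypotheses of Lemma~\ref{lem:iteration}, by invariance and dominated convergence.

Let $\mathcal P$ be the closure of $\{q(T):q\in\C[\zeta]\}$ in the complete metric space $L^0(\mu;X)$ of measurable maps, with the topology of convergence in measure. Every $\Phi\in\mathcal P$ is an almost everywhere limit of polynomials in $T$, so $\Phi\circ T=T\circ\Phi$ almost everywhere. For a nonempty open set $V$, the set
\[
\mathcal P_V:=\{\Phi\in\mathcal P:\mu(\Phi^{-1}(V))>0\}
\]
is open in $\mathcal P$. It is also dense. Indeed, given a polynomial $q_0$ and $\eta>0$, Lemma~\ref{lem:iteration} provides $q$ with $\rho(q)<\eta$ and $(q_0+q)(T)x\in V$. The inverse image of $V$ under $(q_0+q)(T)$ is an open set containing the point $x$ of $\supp\mu$, so $(q_0+q)(T)\in\mathcal P_V$.

By Baire's theorem, some $\Phi$ belongs to $\mathcal P_V$ for every $V$ in a countable base. The image of $\mu$ under $\Phi$ has full support. It is invariant and ergodic because it is a factor of $\mu$.
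\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $T$ be the operator on $\Hcal$ given by Lemma~\ref{lem:bounded}. For $m\geq0$, define
\[
x_m:=\lim_{N\to\infty}p^N_{m,0}=\sum_{N\geq\max\{m,1\}}2^{-N}g^N_{m,0}.
\]
If $N\geq\max\{m,1\}$ and $a_N\leq k<a_{N+1}$, then
\[
T^kx_m=\lim_{M\to\infty}p^M_{m,k}
=z^N_m(k)+w^N_{m,k}g^N_{m,k}+\sum_{M>N}2^{-M}g^M_{m,k}.
\]
Consider the set
\[
A_{m,i}:=\{k\in\N:\theta_{m,i}(k)=1,\ T^ky_i=y_i\}.
\]
For some nondegenerate interval $I\subset I_m$, it contains all the multiples of the period of $y_i$ which lie in $\bigcup_{r\geq0}2^rI$. Hence it has positive lower density. If $k\in A_{m,i}\cap[a_N,a_{N+1})$ and $N\geq\max\{m,i\}$, then $k\in\Sigma_m$ and $z^N_m(k)=y_i+t_mJ_Ny_i$. Consequently,
\begin{equation}\label{eq:visits}
\|T^kx_m-y_i-t_mJ_Ny_i\|\leq2^{1-N}+\one_{\{m=0\}}.
\end{equation}
Since $t_0=0$ and $(y_i)$ is dense, the orbit of $x_0$ visits every ball of radius $2$ along a set of positive lower density. Thus $x_0/2$ has property (ii).

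Let $\eps<\delta<1$, and choose $m\geq1$ with $\eps_m<\delta$. Fix $y\neq0$. Since $P_{C_N}y\to0$,
\[
\lim_{N\to\infty}\|y_i+t_mJ_Ny_i-y\|^2=\|y_i-y\|^2+t_m^2\|y_i\|^2.
\]
When $y_i$ is replaced by $y/(1+t_m^2)$, the right side equals $\eps_m^2\|y\|^2$. We can therefore choose $i$ for which it is less than $\delta^2\|y\|^2$. By \eqref{eq:visits}, $\|T^kx_m-y\|\leq\delta\|y\|$ for all large $k\in A_{m,i}$. Hence $x_m$ is frequently $\delta$-hypercyclic. By Theorem~A(i), $T$ is $\U$-frequently hypercyclic. All vectors of $\bigcup_NH_N$ are periodic, so $T$ is also chaotic.

Conversely, let $u$ be frequently $\delta$-hypercyclic for some $0<\delta<1$. Since $B(g,\delta)\subset B(0,2)$, Lemma~\ref{lem:dichotomy} applies to $u$. Its first alternative cannot hold, because the visits to $B(y,\delta\|y\|)$ would then have lower density zero for $0<\|y\|<c/2$. Thus the second alternative holds, with $m_0$ and $C$ depending only on $u$. For each $r>0$, the set $\Ncal(u,B(rg,\delta r))$ meets infinitely many of the sets $\Delta_N$. Hence
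\[
\delta r\geq\eps_{m_0}(r-C)\qquad(r>0),
\]
and so $\delta\geq\eps_{m_0}>\eps$. This proves (i). A frequently hypercyclic vector $u$ would satisfy $\delta\geq\eps_{m_0}>0$ for every $\delta\in(0,1)$, with the same $m_0$. This is impossible, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~C]
We use the shift $S$ of Subsection~\ref{subsec:shift}, which is not hypercyclic by Lemma~\ref{lem:shift}.

(i) Let $Z=\ell_2(\Nzero)$. The function $\psi(n):=\inf_{k\geq n}\sqrt{k/\varphi(k)}$ is positive and nondecreasing, and tends to infinity. Define $n_0:=0$, $n_1:=1$ and $n_{k+1}:=n_k+\lceil\psi(n_k)\rceil$ for $k\geq1$. Then $n_k-n_{k-1}\to\infty$ and
\begin{equation}\label{eq:count}
\frac{\#\{k\geq1:n_k\leq n\}}{\varphi(n)}
\geq\frac{n-1}{\sqrt{n\varphi(n)}+\varphi(n)}\longrightarrow\infty.
\end{equation}
Choose $(\nu_j)$ recursively so that $n_k-n_{k-1}\geq2\nu_j$ whenever $2n_k\geq\nu_{j+1}$. Then fix $(y^i)$ and $(L_i)$ as in Subsection~\ref{subsec:shift}. Let $A_i$ consist of those $n_k$ with $k\equiv2^{i-1}\pmod{2^i}$ for which $n_k-n_{k-1}$ and $n_{k+1}-n_k$ are both at least $L_i$. These sets are disjoint and satisfy \eqref{eq:gaps}. The gap condition removes only finitely many elements from each of them, so \eqref{eq:count} gives $\#(A_i\cap[0,n])\geq\varphi(n)$ for all large $n$.

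Suppose that $n\in A$ and $j,j'\in F(n)$, with $j'\geq j+2$. Then $2n\geq\nu_{j+2}$, and hence $\gamma(n)\geq2\nu_{j+1}$. This contradicts $j\in F(n)$. Thus $F(n)$ has at most two elements, and $\|f_n\|\leq\sqrt2$. Lemma~\ref{lem:coding} now gives (i).

(ii) Let $Z=c_0(\Nzero)$ and $\nu_j=j$, and take the sets $A_i$ from Lemma~\ref{lem:sets}. They satisfy \eqref{eq:gaps} and have positive lower density. In $c_0$, we always have $\|f_n\|\leq1$. By Lemma~\ref{lem:coding}, $S$ is frequently $\eps$-hypercyclic.
\end{proof}

\begin{remark}
The statement established in the proof of Theorem~A(i) also covers an orbit which visits every ball of some fixed radius along a set of positive upper density. On reflexive spaces, Feldman's theorem therefore holds for $\U$-frequent hypercyclicity, in contrast with Theorem~B(ii). Two questions are not settled here. We do not determine exactly which Banach spaces satisfy the conclusion of Theorem~A(i). Nor do we decide whether the closed intervals $[\eps,1)$, obtained in \cite{FPPR} for $\delta$-hypercyclicity, occur for frequent $\delta$-hypercyclicity on Hilbert space.
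\end{remark}

\end{document}
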